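\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nil}{\mathcal{N}il}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bH}{\overline{\mathrm{H}}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\bT}{\overline{\mathrm{T}}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\sA}{\mathsf{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}

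\title{Realizing the nilpotent filtration on the cohomology of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Work on N.~Kuhn's realization conjectures has produced many restrictions on the
nilpotent filtration of the mod $p$ cohomology of a space. We treat the converse
question, for any finite number of layers and at all primes. We show that the
homotopy theory of profinite spaces modulo $\Nil_s$ is equivalent to a homotopy
theory of presheaves on the classifying spaces of elementary abelian $p$--groups.
We deduce that every unstable algebra is, functorially, the cohomology of a
profinite space modulo $\Nil_2$. This fails modulo $\Nil_3$. We also determine which
monomorphisms occur as the Bockstein between the first two layers, and exactly
when Kuhn's modules $L\otimes\rF(1)^{\geq s}$ are realizable modulo $\Nil_s$ in the
stable range.
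\end{abstract}

\maketitle

\section{Introduction}

Steenrod's realization problem asks which unstable algebras, or which unstable
modules, are the mod $p$ cohomology of a space. Kuhn \cite{Ku1} proposed to study
it through the Krull filtration and the nilpotent filtration of the category
$\cU$ of unstable modules. His realization conjecture and strong realization
conjecture became theorems through the work of Schwartz \cite{Sc2,Sc3}, Dehon and
Gaudens \cite{DG}, and Gaudens and Schwartz \cite{GS}.

Later results look closely at the beginning of the nilpotent filtration, at the
prime $2$. Gaudens \cite{Ga} proved that the first nonconstant layer has infinite
weight if the Bockstein vanishes in high degrees. Nguyen, Gaudens, Powell and
Schwartz \cite{NGPS} and Powell \cite{Po} bounded the second layer from below in
terms of the first. Powell's obstruction comes from a class in the $\Ext^2$ of a
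functor category.

All these results are necessary conditions. In the other direction, Powell
\cite[Introduction]{Po}, extending an observation of Kuhn, showed that a
\emph{single} finitely cogenerated layer can be prescribed up to nilpotents. He
takes the cofibre of a map between wedges of suspended classifying spaces. We are
interested here in prescribing any finite number of layers, together with the
extensions and the products between them, and with no finiteness hypothesis.

\begin{remark}
The prime $p$ is arbitrary, $\rH^*$ is mod $p$ cohomology and $\cA$ is the Steenrod
algebra. As in \cite{DG,Ga}, a \emph{space} is a profinite space, that is, a
simplicial profinite set, and its cohomology is continuous cohomology. Simplicial
sets are called \emph{ordinary} spaces. The letters $U,V,W$ denote finite
dimensional $\Fp$--vector spaces, and $\rH^*V=\rH^*\rB V$. We write $M^{\geq s}$ for the
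part of a module $M$ in degrees $\geq s$, and $M^{<s}=M/M^{\geq s}$.
\end{remark}

\subsection*{The main results}

Let $\Nil_s$ be the smallest localizing subcategory of $\cU$ containing the $s$--fold
suspensions. The largest submodules $M_s\in\Nil_s$ of an unstable module $M$ form
its nilpotent filtration. One has $M_s/M_{s+1}=\Sigma^s\rR_sM$, where the
\emph{layer} $\rR_sM$ is reduced. A map is an \emph{isomorphism modulo $\Nil_s$} if
its kernel and cokernel lie in $\Nil_s$. Two unstable algebras, or two unstable
modules, are \emph{isomorphic modulo $\Nil_s$} if a chain of such maps of algebras,
or of modules, connects them. For algebras and $s=1$ this is the relation of
$F$--isomorphism.

Our first result says that the first two layers carry no obstruction at all.

\begin{theorem}\label{two}
There is a contravariant functor $K\mapsto X_K$ from unstable algebras to spaces
such that $K$ and $\rH^*X_K$ are naturally isomorphic modulo $\Nil_2$ as unstable
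algebras. If $(\rT_VK)^{<2}$ is finite dimensional for all $V$, an ordinary space
can be used instead of $X_K$.

The index $2$ is optimal: the algebra $\Fp\oplus\Sigma\rF(1)$, with trivial products,
is not isomorphic modulo $\Nil_3$ to the cohomology of a space.
\end{theorem}

Here $\rT_V$ is Lannes' functor and $\rF(n)$ is the free unstable module on a
generator of degree $n$. For $p=2$ the last assertion already follows from
\cite[Theorem 1.5]{NGPS}.

The next result identifies the obstruction due to the Bockstein. Let $\cF$ be the
category of functors from finite dimensional $\Fp$--vector spaces to $\Fp$--vector
spaces. Up to nilpotents, an unstable module $M$ is described by the analytic
functor $fM\colon V\mapsto(\rT_VM)^0$. If $\bH^*X\in\Nil_c$, the Bockstein induces a map
$$\beta\colon f\rR_c\bH^*X\longrightarrow f\rR_{c+1}\bH^*X .$$
For $F\in\cF$, the complex $\RHom_{\Z}(\Fp,F)$ has cohomology $F$ in degrees $0$ and
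$1$. Denote its $k$--invariant by $e(F)\in\Ext^2_{\cF}(F,F)$.

\begin{theorem}\label{bock}
Let $c\geq2$ and let $\beta\colon F\to G$ be a monomorphism of analytic functors.
The following are equivalent.
\begin{enumerate}
\item[(i)] There is a space $X$ with $\bH^*X\in\Nil_c$ whose Bockstein
$f\rR_c\bH^*X\to f\rR_{c+1}\bH^*X$ is isomorphic to $\beta$.
\item[(ii)] The class $e(F)$ lies in the image of
$\beta^*\colon\Ext^2_{\cF}(G,F)\to\Ext^2_{\cF}(F,F)$.
\end{enumerate}
\end{theorem}

If $F$ is finite and nonconstant, the Bockstein cannot be zero. This is the
phenomenon found by Gaudens (see Lemma~\ref{nolift}). So when $F$ is simple and
nonconstant, $\beta$ is automatically injective, and Theorem~\ref{bock} lists all
possible second layers.

For layers of bounded weight we can handle all Steenrod operations at once. Let
$\bT$ be the reduced Lannes functor. The $w$--th step $\cU_w$ of the Krull filtration
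consists of the modules killed by $\bT^{w+1}$. An $\cA$--module is \emph{free below
degree $s$} if its quotient in degrees $<s$ is isomorphic to that of a free
$\cA$--module.

\begin{theorem}\label{free}
Let $s$, $w$ and $c$ be positive integers.
\begin{enumerate}
\item[(i)] If $X$ is a space with $\rR_j\rH^*X\in\cU_w$ for all $j<s$, then
$\bT^w\rH^*X$ is free below degree $s$.
\item[(ii)] Let $L$ be an $\cA$--module concentrated in degrees $c,\dots,s-1$, with
$s\leq2c$. Then $L\otimes\rF(1)^{\geq s}$ is isomorphic modulo $\Nil_s$ to the reduced
cohomology of a space if and only if $L$ is free below degree $s$.
\end{enumerate}
\end{theorem}

A nonzero locally finite module cannot be free below every degree. So letting $s$
grow in (i) recovers the strong realization theorem of \cite{GS}. Part (ii) shows
that, for these modules, freeness is the only constraint in the stable range.

The existence statements in these three theorems come from one general result.
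Let $\cO$ be the simplicial category of the spaces $\rB V$ and of all maps between
them. A space $X$ defines a presheaf of spaces $Y_X$ on $\cO$, whose value at $V$ is
the space of maps from $\rB V$ to $X$. Call a map of spaces an
\emph{$s$--equivalence} if it induces an isomorphism modulo $\Nil_s$ in cohomology.
Call a map of presheaves an \emph{$s$--equivalence} if it induces, at every $V$, an
isomorphism in cohomology in degrees $<s$. A presheaf $N$ is \emph{$s$--analytic} if
the functors $V\mapsto\rH^jN(V)$ are analytic for $j<s$.

\begin{theorem}\label{main}
Let $s\geq1$. To every $s$--analytic presheaf $N$ one can associate functorially a
space $X$ and $s$--equivalences of presheaves $N\leftarrow P\to Y_X$. Consequently:
\begin{enumerate}
\item[(i)] An unstable algebra (or module) $K$ is isomorphic modulo $\Nil_s$ to the
cohomology of a space if and only if the system $V\mapsto(\rT_VK)^{<s}$ is the
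cohomology below degree $s$ of a presheaf.
\item[(ii)] After inverting the $s$--equivalences, $X\mapsto Y_X$ is an equivalence
from spaces to $s$--analytic presheaves.
\end{enumerate}
If $N$ is a presheaf of ordinary spaces, $X$ can be taken to be an ordinary space.
\end{theorem}

The word \emph{system} is explained in Section~\ref{systems}. Theorem~\ref{main} is
a topological counterpart of the description of $\cU/\Nil_s$ by functors, due to
Henn, Lannes and Schwartz \cite{HLS1,HLS2}. Its use is that a presheaf only has to
have the correct cohomology in degrees $<s$, whereas a realization modulo $\Nil_s$
involves cohomology classes and Steenrod operations of unbounded degree. The
remaining question has the nature of Steenrod's problem on equivariant Moore
spaces \cite{Ca}.

The space $X$ is built from cells $\Delta^j\times\rB V$. For one layer this is the
construction of Kuhn and Powell, and the use of cellular presheaves follows
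Elmendorf \cite{El} and Dwyer and Kan \cite{DK}. We need infinitely many cells, of
unbounded rank, and $\rT_V$ does not commute with the resulting products. This is
where analyticity is used. A different approach to realization, by obstruction
theory in all degrees at once, is found in \cite{BRS}.

\begin{example}
Suppose $\bH^*X$ is nilpotent. By \cite[Theorem 1.4]{NGPS}, if
$\rR_j\rH^*X\in\cU_j$ for all $j$, then $\rH^*X$ is locally finite. Conjecture~1 of
that paper predicts the same conclusion when the module of indecomposables
$Q\rH^*X$ lies in some $\cU_n$.

Apply Theorem~\ref{main} to the presheaf $V\mapsto\rB(V^*)$, for $s\geq2$. We get an
ordinary space $X$ with $(\rT_V\rH^*X)^{<s}\cong(\rH^*\rB(V^*))^{<s}$. Its reduced
cohomology is nilpotent and not locally finite. Yet $\rR_j\rH^*X\in\cU_j$ for all
$j<s$. Since $\rT_V$ commutes with $Q$, also $\rR_jQ\rH^*X\in\cU_1$ for all $j<s$. So
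neither the theorem nor the conjecture can be proved from a fixed finite number of
layers.
\end{example}

Our existence results concern finitely many layers at a time, and we do not settle
that conjecture. For $s\geq3$, Theorem~\ref{main} reduces realization to a problem
about presheaves. We turn this into a purely algebraic criterion only in the cases
of Theorems~\ref{bock} and~\ref{free}.

\section{Reformulations of the realization problem modulo $\Nil_s$}

\subsection{Lannes' functor and the nilpotent filtration}\label{facts}

A functor in $\cF$ is \emph{finite} if it has a finite composition series. It is
\emph{analytic} if it is the union of its finite subfunctors. The functor $\rT_V$ is
left adjoint to $\rH^*V\otimes-$. For $M\in\cU$ we write $\rT^jM\in\cF$ for the
functor $V\mapsto(\rT_VM)^j$, so that $fM=\rT^0M$. We use the following results; see
\cite{Sc1} for an exposition.

\begin{enumerate}
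\item[(T1)] \cite{La} The functor $\rT_V$ is exact and commutes with colimits, tensor
products and suspensions. It fixes locally finite modules and preserves unstable
algebras. Moreover $\rT_U\rT_V=\rT_{U\oplus V}$,
$$\rT_U\rH^*V=\rH^*(\Hom(U,V)\times\rB V),\qquad
\rT_V\rF(n)=\bigoplus_i\rF(n-i)\otimes\rH_i\rB V .$$
In particular $\rT^j\rF(n)$ is finite, and $\rT^jM$ is analytic for every $M$.

\item[(T2)] \cite{HLS2,Ku1} A module $M$ lies in $\Nil_s$ if and only if $\rT^jM=0$
for all $j<s$. The functors $\rT_V$ and $\bT$ commute with the nilpotent filtration.

\item[(T3)] \cite{LS} The injectives of $\cU$ are the direct sums of modules
$E\otimes\mathrm{J}(j)$. Here $E$ is an indecomposable summand of some $\rH^*V$. The
Brown--Gitler module $\mathrm{J}(j)$ is finite, lies in degrees $\leq j$ and has socle
$\Sigma^j\Fp$. The reduced injectives are the retracts of direct sums of modules
$\rH^*V$.

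\item[(T4)] \cite{HLS1} The functor $f$ induces an equivalence from $\cU/\Nil_1$ to
the category of analytic functors. Hence every finite functor is $fB$ for some
finitely generated $B\in\cU$.

\item[(T5)] \cite[Proposition 10.1]{FLS} A finite functor $F$ has a resolution by
finitely generated projectives. Hence $\Ext^*_{\cF}(F,-)$ commutes with direct sums.
\end{enumerate}

If $M\in\Nil_c$, then $\rT^cM=f\rR_cM$ and there is an exact sequence
\begin{equation}\label{seq}
0\to f\rR_{c+1}M\to\rT^{c+1}M\to\rT^1\rR_cM\to0 .
\end{equation}
The Bockstein vanishes in degree $0$ on the unstable module $\rT_V\rR_cM$. So the
Bockstein of $\rT_VM$ maps $f\rR_cM$ into $f\rR_{c+1}M$. This is the map $\beta$ of the
introduction.

\subsection{Presheaves and their cohomology}\label{systems}

Let $\rB V$ be the nerve of $V$. It is a simplicial vector space, finite in each
degree. The category $\cO$ has as objects the spaces $V=\Fp^n$, and
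$$\cO(U,V)=\Hom(U,V)\times\rB V,\qquad(\psi,c)\circ(\varphi,b)=(\psi\varphi,\psi b+c).$$
Thus $\cO(0,V)=\rB V$, and composition gives an evaluation map
$\rB U\times\cO(U,V)\to\rB V$. We regard a linear map $\varphi$ as the vertex
$(\varphi,0)$.

\begin{definition}
A \emph{presheaf} $N$ is a family of spaces $N(V)$ with associative and unital maps
$N(V)\times\cO(U,V)\to N(U)$.

A \emph{system of height $s$} is a family of unstable modules $\sA(V)$, concentrated
in degrees $<s$, with coassociative and counital maps
$$\mu_{U,V}\colon\sA(U)\longrightarrow\bigl(\sA(V)\otimes\rH^*\cO(U,V)\bigr)^{<s}.$$
In a \emph{system of algebras}, the $\sA(V)$ are unstable algebras and the
$\mu_{U,V}$ are algebra maps.
\end{definition}

A presheaf $N$ has a system of algebras $h_sN\colon V\mapsto(\rH^*N(V))^{<s}$. An
unstable module or algebra $M$ has a system $t_sM\colon V\mapsto(\rT_VM)^{<s}$. Its
structure map is adjoint to the composite
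$$M\to\rH^*V\otimes\rT_VM\to\rH^*U\otimes\rH^*\cO(U,V)\otimes\rT_VM .$$

Let $X\to RX$ be the functorial fibrant replacement in Morel's model category of
profinite spaces. Put $Y_X(V)=\mathrm{hom}(\rB V,RX)$. This is a presheaf, and
$Y_X(0)=RX$. We need Morel's form of Lannes' theorem, which has no finiteness
hypothesis.

\begin{theorem}[Morel \cite{Mo}; see also {\cite[Section 5]{DG}}]\label{morel}
For every space $X$, the map $\rT_V\rH^*X\to\rH^*Y_X(V)$ adjoint to evaluation is an
isomorphism.
\end{theorem}

Therefore $t_s\rH^*X\cong h_sY_X$ as systems of algebras, and $Y_X$ is $s$--analytic
for all $s$.

\subsection{Isomorphisms modulo $\Nil_s$}

By (T1) and (T2), a map $g$ is an isomorphism modulo $\Nil_s$ if and only if $t_sg$ is
an isomorphism. The next proposition is essentially the localization theorem of
\cite{HLS2}; see also \cite{BZ} for algebras. We include a proof in the form we
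need.

\begin{proposition}\label{loc}
The functor $t_s$ has a right adjoint $m_s$, and the unit $M\to m_st_sM$ is an
isomorphism modulo $\Nil_s$. The functor $m_s$ takes systems of algebras to unstable
algebras, and the unit of an unstable algebra is an algebra map.

Hence two unstable modules, or algebras, are isomorphic modulo $\Nil_s$ if and only
if their systems are isomorphic.
\end{proposition}

\begin{proof}
Define $m_s\sA$ as the equalizer of the two maps
$$\prod_V\rH^*V\otimes\sA(V)\rightrightarrows
\prod_{U,V}\rH^*U\otimes\bigl(\sA(V)\otimes\rH^*\cO(U,V)\bigr)^{<s}$$
induced by $\mu_{U,V}$ and by evaluation. The adjunction defining $\rT_V$ shows that
$m_s$ is right adjoint to $t_s$. The formula shows that $m_s$ is left exact, and it
gives the assertions on algebras. We have $(m_s\sA)^n=\Hom(t_s\rF(n),\sA)$, and the
functors $\rT^j\rF(n)$ are finite. So $m_s$ commutes with direct sums.

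Let $I=\rH^*V\otimes\mathrm{J}(j)$ with $j<s$. Then
$t_sI(U)=(\mathrm{J}(j)\otimes\rH^*\cO(U,V))^{<s}$. By Yoneda's lemma, a map of systems
$\sA\to t_sI$ is the same as a map of unstable modules $\sA(V)\to\mathrm{J}(j)$. So for
all $M$,
$$\Hom(t_sM,t_sI)=\Hom_{\cU}(\rT_VM,\mathrm{J}(j))=\Hom_{\cU}(M,I),$$
and the unit of $I$ is an isomorphism. The same follows for retracts of direct sums
of such modules.

Now let $M$ be arbitrary, and let $I^0$ be the injective hull of $M/M_s$. A summand
$E\otimes\mathrm{J}(j)$ of $I^0$ contains $\Sigma^jE\in\Nil_j$, which must meet $M/M_s$.
So $j<s$. Let $C$ be the cokernel of $M\to I^0$, and let $I^1$ be the injective hull
of $C/C_s$. The sequence $0\to t_sM\to t_sI^0\to t_sI^1$ is exact. Hence $m_st_sM$ is
the kernel of $I^0\to I^1$. The unit $M\to m_st_sM$ therefore has kernel $M_s$ and
cokernel $C_s$.
\end{proof}

\section{Proof of Theorem \ref{main}}

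\subsection{Notations and summary of the proof}

Colimits of presheaves are formed objectwise in profinite spaces. The cochain
complex of a coproduct is then the product of the cochain complexes.

A presheaf $P$ is \emph{cellular of dimension $\leq n$} if there is a sequence
$\emptyset=P_{-1}\subset P_0\subset\dots\subset P_n=P$ in which $P_j$ is a pushout of
$P_{j-1}$ along a map
\begin{equation}\label{cells}
\coprod_VZ^j_V\times\partial\Delta^j\times\cO(-,V)\longrightarrow
\coprod_VZ^j_V\times\Delta^j\times\cO(-,V),
\end{equation}
for some profinite sets $Z^j_V$.

For any presheaf $P$, the structure maps $P(U)\times\rB U\to P(0)$ have as adjoint a
natural map of presheaves
$$\eta\colon P\longrightarrow Y_{P(0)} .$$

We first replace $N$ by a cellular presheaf $P$ of dimension $\leq s$
(Section~\ref{approx}). The space $X$ is $P(0)$. If there were only finitely many
cells, $\eta$ would be a cohomology isomorphism. In general it is not, but we show in
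Section~\ref{compare} that finite functors cannot detect the difference. When $N$
is $s$--analytic, this forces $\eta$ to be an $s$--equivalence.

\subsection{Construction of cells}\label{approx}

For a map of spaces $\pi\colon P\to N$, let $Z^j(\pi)$ be the profinite set of pairs
$(a\colon\partial\Delta^j\to P,\ x\colon\Delta^j\to N)$ with $\pi a=x|_{\partial\Delta^j}$.
A $j$--simplex $y$ of $P$ defines the pair $(\partial y,\pi y)$.

\begin{lemma}\label{sections}
Suppose that, for every $j\geq0$, the map $y\mapsto(\partial y,\pi y)$ to $Z^j(\pi)$ has a
continuous section. Then $\pi$ is a cohomology isomorphism.
\end{lemma}

\begin{proof}
By induction on the dimension of a simplex $x$ of $N$, let $\sigma x$ be the value of
the section on $((\sigma d_ix)_i,x)$. Then $\sigma$ is continuous, commutes with the
face maps, and satisfies $\pi\sigma=\mathrm{id}$.

Next we assign to each $j$--simplex $y$ of $P$, by induction on $j$, a face preserving
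map from the nondegenerate simplices of $\Delta^j\times\Delta^1$ to $P$. It must be $y$
and $\sigma\pi y$ on the two ends. On the sides it must agree with the maps assigned
to the faces of $y$. It must also cover the constant homotopy at $\pi y$. These
conditions determine it on the boundary of the prism. We extend it to the
remaining simplices, in order of increasing dimension, using the sections. The
result is continuous in $y$. The usual prism operator is then a homotopy between
the identity and $\pi^*\sigma^*$ on unnormalized continuous cochains.
\end{proof}

\begin{proposition}\label{cw}
To every presheaf $N$ one can associate functorially a cellular presheaf $P$ of
dimension $\leq s$ and an $s$--equivalence $P\to N$.
\end{proposition}

\begin{proof}
We use the small object argument. Suppose $P_{j-1}\to N$ has been constructed, and
put $Z^j_V=Z^j(P_{j-1}(V)\to N(V))$. The tautological maps
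$$Z^j_V\times\partial\Delta^j\to P_{j-1}(V),\qquad Z^j_V\times\Delta^j\to N(V)$$
extend, by the action of $\cO$, to maps of presheaves from the source and the target
of \eqref{cells}. The pushout defines $P_j\to N$.

The simplicial sets $\partial\Delta^j$ and $\Delta^j$ agree in degrees $<j$, so $P_{j-1}$
and $P_j$ agree in these degrees. The union $P_\infty$ of all the $P_j$ is thus again
a presheaf of profinite spaces, and $Z^j(P_\infty(V)\to N(V))=Z^j_V$. Let $\iota_j$ be
the top simplex of $\Delta^j$. The assignment $z\mapsto(z,\iota_j,\mathrm{id}_V)$ is a
continuous section as in Lemma~\ref{sections}. So $P_\infty(V)\to N(V)$ is a
cohomology isomorphism.

Finally, $P=P_s$ agrees with $P_\infty$ in simplicial degrees $\leq s$. It therefore has
the same cohomology in degrees $<s$.
\end{proof}

\subsection{The comparison map of a cellular presheaf}\label{compare}

Restricting to linear maps, we regard the cochains $C^*P$ of a presheaf as a
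complex in $\cF$.

\begin{lemma}\label{invisible}
Let $P$ be cellular of finite dimension, and let $D$ be the cone of
$\eta^*\colon C^*Y_{P(0)}\to C^*P$. Then $\RHom_{\cF}(F,D)=0$ for every finite functor $F$.
\end{lemma}

\begin{proof}
Write $X_j=P_j(0)$ and $Y_j=Y_{X_j}$. Relative cochains are defined by mapping
cones. By induction on $j$, it suffices to prove that
\begin{equation}\label{rel}
\eta^*\colon C^*(Y_j,Y_{j-1})\longrightarrow C^*(P_j,P_{j-1})
\end{equation}
becomes an equivalence after applying $\RHom_{\cF}(F,-)$.

Evaluation induces a map from $\rT_U$ of the long exact sequence of $(X_j,X_{j-1})$ to
the long exact sequence of $(Y_j(U),Y_{j-1}(U))$. By Theorem~\ref{morel}, the
exactness of $\rT_U$ and the five lemma,
$$\rH^*(Y_j(U),Y_{j-1}(U))\cong\rT_U\rH^*(X_j,X_{j-1}).$$

Put $M_V=\rH^0(Z^j_V)\otimes\rH^*V$. This is a direct sum of copies of $\rH^*V$. By
excision and (T1),
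$$\rH^*(P_j(U),P_{j-1}(U))=\Sigma^j\prod_V\rH^0(Z^j_V)\otimes\rH^*\cO(U,V)
=\Sigma^j\prod_V\rT_UM_V .$$
Taking $U=0$ gives $\rH^*(X_j,X_{j-1})=\Sigma^j\prod_VM_V$.

The map $\eta$ is adjoint to the structure map, which on each cell is the evaluation
$\rB U\times\cO(U,V)\to\rB V$. So in cohomology \eqref{rel} is the $j$--fold suspension
of the canonical map
$$\rT_U\prod_VM_V\longrightarrow\prod_V\rT_UM_V .$$
By Proposition~\ref{products}, in each degree this map induces an isomorphism on
$\Ext^*_{\cF}(F,-)$. Both complexes in \eqref{rel} are bounded below, so the
hypercohomology spectral sequence finishes the proof.
\end{proof}

\begin{proposition}\label{eta}
If $P$ is cellular of finite dimension and $s$--analytic, then $\eta\colon P\to Y_{P(0)}$
is an $s$--equivalence.
\end{proposition}

\begin{proof}
Put $Y=Y_{P(0)}$ and let $D$ be as above. There are exact sequences
$$\rH^jY\to\rH^jP\to\rH^jD\to\rH^{j+1}Y .$$
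It suffices to show that $\rH^jD=0$ for $j<s$. Suppose not, and let $j<s$ be the
lowest degree with $\rH^jD\neq0$.

If the image of $\rH^jP$ in $\rH^jD$ is nonzero, it is a nonzero analytic subfunctor.
Otherwise $\rH^jD$ embeds in the analytic functor $\rH^{j+1}Y$. In both cases $\rH^jD$
has a nonzero finite subfunctor $F$. Since $j$ is minimal,
$$\rH^j\RHom_{\cF}(F,D)=\Hom_{\cF}(F,\rH^jD)\neq0 .$$
This contradicts Lemma~\ref{invisible}.
\end{proof}

\subsection{End of the proof}

Let $N$ be $s$--analytic, and let $P\to N$ be given by Proposition~\ref{cw}. Put
$X=X(N)=P(0)$. The presheaf $P$ is $s$--analytic, so Proposition~\ref{eta} gives the
natural $s$--equivalences $N\leftarrow P\to Y_X$. In particular there is a natural
isomorphism of systems of algebras
\begin{equation}\label{iso}
h_sN\cong t_s\rH^*X(N).
\end{equation}

We prove (i). If $K$ is isomorphic modulo $\Nil_s$ to $\rH^*X$, then
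$t_sK\cong h_sY_X$. Conversely, suppose that $t_sK\cong h_sN$. Then $N$ is
$s$--analytic by (T1). Proposition~\ref{loc} and \eqref{iso} give isomorphisms modulo
$\Nil_s$
\begin{equation}\label{zigzag}
K\longrightarrow m_st_sK\cong m_st_s\rH^*X(N)\longleftarrow\rH^*X(N).
\end{equation}

We prove (ii). By Theorem~\ref{morel}, a map of spaces is an $s$--equivalence if and
only if it induces an $s$--equivalence of the presheaves $Y$. By \eqref{iso}, the
functor $X(-)$ preserves $s$--equivalences. We have connected $Y_{X(N)}$ to $N$ by
natural $s$--equivalences. For the other composite, take $N=Y_X$ and consider the
natural maps $X(N)=P(0)\to RX\leftarrow X$. By naturality of $\eta$, the composites
$$P\xrightarrow{\ \eta\ }Y_{P(0)}\to Y_{RX}\qquad\text{and}\qquad
P\to Y_X\xrightarrow{\ \eta\ }Y_{RX}$$
agree. The map $Y_X\to Y_{RX}$ is a cohomology isomorphism. Hence $Y_{P(0)}\to Y_{RX}$
is an $s$--equivalence, and so is $P(0)\to RX$.

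Finally, suppose that $N$ is a presheaf of ordinary spaces. Carry out the
construction of Proposition~\ref{cw} with sets and ordinary colimits. Profinite
completion preserves cohomology, colimits, and products with simplicial finite
sets. So the completion of $P$ is cellular and $s$--analytic, and
Proposition~\ref{eta} applies to it. Thus the ordinary space $P(0)$ satisfies
\eqref{iso}. \qed

\section{Proofs of Theorems \ref{two}, \ref{bock} and \ref{free}}

\subsection{Two layers of an unstable algebra}

Let $\Lambda_q=\Fp\oplus(\rB\Fp)_q$ be the graded algebra in which the second summand has
degree $1$ and square zero. These form a simplicial graded algebra $\Lambda_\bullet$.

Let $B$ be an unstable algebra concentrated in degrees $0$ and $1$. Then $x^p=x$ for
$x\in B^0$, and all Steenrod operations of positive degree vanish on $B$. Put
$$\Sp(B)=\Hom_{\text{graded algebras}}(B,\Lambda_\bullet).$$
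The algebra $B$ is the union of its finite subalgebras, so $\Sp(B)$ is a profinite
space. The functor $\Sp$ takes $(B\otimes B')^{<2}$ to $\Sp(B)\times\Sp(B')$. Evaluation on
$0$--simplices and $1$--simplices gives a natural algebra map
\begin{equation}\label{ev}
B\longrightarrow(\rH^*\Sp(B))^{<2}.
\end{equation}

If $B$ is finite, it is a product of algebras $\Fp\oplus W_i$ with $W_i$ in degree $1$.
Then $\Sp(B)=\coprod_i\rB(W_i^*)$, and \eqref{ev} is an isomorphism. Passing to the
colimit, \eqref{ev} is an isomorphism for all $B$. Conversely, let $Z$ be a finite
disjoint union of spaces $\rB W$. Each component has one vertex, so $\rH^1Z$ is the
group of $1$--cocycles. Evaluation then gives an isomorphism
$Z\cong\Sp((\rH^*Z)^{<2})$, natural for all simplicial maps between such spaces. This
applies to the spaces $\cO(U,V)$ and to their products.

For an unstable algebra $K$, put $N_K(V)=\Sp((\rT_VK)^{<2})$. Applying $\Sp$ to the
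structure maps of $t_2K$ makes $N_K$ a presheaf. By \eqref{ev}, $h_2N_K\cong t_2K$
naturally in $K$. Set $X_K=X(N_K)$. Then \eqref{zigzag} is the required natural
isomorphism modulo $\Nil_2$. If the algebras $(\rT_VK)^{<2}$ are finite, $N_K$ is a
presheaf of ordinary spaces, and the last assertion of Theorem~\ref{main} applies.

For optimality, suppose that $\rH^*X$ is isomorphic to $\Fp\oplus\Sigma\rF(1)$ modulo
$\Nil_3$. Then $\bT^2\rH^*X\in\Nil_3$ and $(\bT\rH^*X)^{<3}\cong\Sigma\Fp$. The latter
module is not free below degree $3$, since its Bockstein is zero. This contradicts
Theorem~\ref{free}(i), which is proved independently in Section~\ref{weight}.
Theorem~\ref{two} follows. \qed

\subsection{Bocksteins}

Let $\cF_\infty$ be the category of functors from finite dimensional $\Fp$--vector
spaces to $p$--primary torsion abelian groups. The inclusion $\cF\subset\cF_\infty$ is
exact. On bounded below derived categories it has the right adjoint
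$\rho=\RHom_{\Z}(\Fp,-)$. If a complex $D$ has divisible values, $\rho D$ is its
$p$--torsion subcomplex $D[p]$. The sequence $0\to D[p]\to D[p^2]\to D[p]\to0$ then
defines a natural Bockstein on $\rH^*\rho D$.

We use brackets with an integer for shifts, so that $F[-1]$ lies in cohomological
degree $1$. For $F\in\cF$, the Bockstein identifies $\rH^1\rho F$ with $\rH^0\rho F=F$. The
class $e(F)$ is defined by the triangle
$$F\longrightarrow\rho F\longrightarrow F[-1]\xrightarrow{\ e(F)\ }F[1].$$

\begin{proof}[Proof of Theorem \ref{bock}]
Assume (i), and choose a base point in $X$. Let $D$ be the complex of reduced
cochains of $Y_X$ with coefficients in $\Z/p^\infty$, shifted down by $c$. Then $\rho D$
is the shifted complex of reduced mod $p$ cochains. By Theorem~\ref{morel} it has no
cohomology in negative degrees, $\rH^0\rho D=F$, and $\rH^1\rho D$ contains $G$ by
\eqref{seq}.

The groups $\rH^jD$ are $p$--primary torsion, so they vanish for $j<0$. The functor
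$B=\rH^0D$ has $p$--torsion $F$. The Bockstein is the composite
\begin{equation}\label{comp}
F\subset B\to B/pB\hookrightarrow\rH^1\rho D .
\end{equation}
It is injective, so $F\cap pB=0$ and $B=F$. We obtain a map $F\to D$. The induced map
$\rho F\to\rho D$ is the identity on $\rH^0$, and is the Bockstein on $\rH^1$. Let
$\kappa\in\Ext^2_{\cF}(\rH^1\rho D,F)$ be the first $k$--invariant of $\rho D$. By naturality,
its restriction to $G$ pulls back along $\beta$ to $e(F)$. This proves (ii).

Assume (ii), say $e(F)=\beta^*\kappa$. Form the triangle
$$F\longrightarrow C\longrightarrow G[-1]\xrightarrow{\ \kappa\ }F[1].$$
There is a map $\rho F\to C$ inducing the identity on $\rH^0$ and $\beta$ on $\rH^1$. With
$Q=G/\beta F$, it fits in a triangle
$$Q[-2]\longrightarrow\rho F\longrightarrow C\longrightarrow Q[-1].$$
Let $D$ be the cone of the adjoint map $Q[-2]\to F$ in the derived category of
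$\cF_\infty$. The unit $Q\to\rho Q$ has cone $Q[-1]$. It induces a map $C\to\rho D$ under
$\rho F$, whose cone lies in degree $2$. Hence $\rH^0\rho D=F$ and $\rH^1\rho D=G$, and the
Bockstein of $\rho D$ is $\beta$.

Represent $D$ by a complex $D^0\to D^1$ in $\cF_\infty$. Place the Pontryagin dual of
$D(V)$ in homological degrees $c$ and $c+1$. Let $N(V)$ be the corresponding
simplicial profinite abelian group under the Dold--Kan correspondence. It is a
presheaf on which $\cO(U,V)$ acts through its projection to $\Hom(U,V)$.

Continuous homomorphisms to $\Z/p^\infty$ are cochains, so there is a natural map
$$D[-c]\longrightarrow\overline{C}^*(N;\Z/p^\infty).$$
It is an isomorphism on cohomology in degrees $\leq c+1$. Indeed, $D(V)$ is a union
of complexes of finite groups. For these the claim follows from the Hurewicz
theorem and the vanishing of $\rH_{c+1}(K(\pi,c);\Z)$ for $c\geq2$. Applying $\rho$, we
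find that $\bH^jN=0$ for $j<c$, and that the Bockstein $\rH^cN\to\rH^{c+1}N$ is $\beta$.

In particular $N$ is $(c+2)$--analytic. Theorem~\ref{main} gives a space $X$ with
$t_{c+2}\rH^*X\cong h_{c+2}N$. Then $\bH^*X\in\Nil_c$, $\rT^c\bH^*X=F$ and
$\rT^{c+1}\bH^*X=G$.

By \eqref{seq}, it remains to show that $\rT^1R=0$, where $R=\rR_c\bH^*X$. The structure
maps of $h_{c+2}N$ have no component involving $\rH^1\cO(U,W)$. So the same holds for
the structure maps $\mu_{U,W}$ of its quotient $t_2R$. Let $g\colon R\to\rH^*W$ be a map,
with adjoint $\lambda\colon\rT_WR\to\Fp$. In degrees $<2$ we have
$\rT_Ug=(\lambda\otimes1)\mu_{U,W}$, so $\rT_Ug$ vanishes in degree $1$. But $R$ is
reduced, so it embeds in a direct sum of modules $\rH^*W$. Since $\rT_U$ is exact,
$\rT^1R=0$.
\end{proof}

The next lemma justifies the comment after Theorem~\ref{bock}.

\begin{lemma}\label{nolift}
Let $F$ be a nonconstant finite functor. Then $e(F)\neq0$. If $\bH^*X\in\Nil_c$ and
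$f\rR_c\bH^*X=F$, the Bockstein of $X$ is nonzero on $F$.
\end{lemma}

\begin{proof}
In either case, vanishing gives an extension $0\to F\to B'\to F\to0$ in $\cF_\infty$ in
which multiplication by $p$ induces an automorphism of $F$. If $e(F)=0$, take the
extension classified by the adjoint of a splitting $F[-1]\to\rho F$. If
\eqref{comp} is zero, take for $B'$ the $p^2$--torsion of $B$.

A finite functor is polynomial. Let $d\geq1$ be the degree of $F$. The $d$--th cross
effect of $B'$ is additive in each variable, so it is killed by $p$. Thus the
automorphism vanishes on the $d$--th cross effect of $F$. That cross effect is
nonzero, a contradiction.
\end{proof}

\begin{example}
Let $p=2$. The Frobenius map $S^1\to S^{2^h}$ of symmetric powers is the Bockstein
between the first two layers of a space, for a given $c\geq2$, if and only if
$h\leq1$. For $h=0$ the criterion is trivially satisfied. For $h=1$, apply
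Theorem~\ref{main} to the presheaf $\Sigma^{c-1}\rB(V^*)$. For $h\geq2$ one has
$\Ext^2_{\cF}(S^{2^h},S^1)=0$ by \cite{FLS}, while $e(S^1)\neq0$.
\end{example}

\subsection{Layers of bounded weight}\label{weight}

The idea behind Theorem~\ref{free}(i) is classical: an additive functor from
$\Fp$--vector spaces to spectra takes Eilenberg--Mac\,Lane values. We give a direct
argument that works in a range of degrees.

\begin{proof}[Proof of Theorem \ref{free}]
By (T2), the hypothesis of (i) says that $\bT^{w+1}\rH^*X\in\Nil_s$. The space
$Y_X(\Fp)/Y_X(0)$ has reduced cohomology $\bT\rH^*X$. Iterating this construction, which
is Kuhn's reduction \cite{Ku1}, we may assume $w=1$.

Put $L=\bT\rH^*X$ and $Z(U)=Y_X(U^*)/Y_X(0)$. Then $Z$ is a covariant functor to pointed
spaces, with $Z(0)=*$ and $\bH^*Z(\Fp)=L$. For $j<s$, the functor $\bH^jZ$ vanishes at
$0$ and has degree $\leq1$. It is therefore additive, and
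$$\bH^jZ(U)\cong L^j\otimes U^*\qquad(j<s).$$

Fix $m\geq s$. Let $E$ be the reduced free simplicial vector space on
$S^m=\Delta^m/\partial\Delta^m$. It is a $K(\Fp,m)$. Let $Z(E)$ be the diagonal of the
simplicial space $q\mapsto Z(E_q)$. Viewing $x\in E_q$ as a linear map $\Fp\to E_q$, the
formula $(z,x)\mapsto Z(x)z$ gives the second map in
\begin{equation}\label{assembly}
Z(\Fp)\wedge S^m\longrightarrow Z(\Fp)\wedge E\longrightarrow Z(E).
\end{equation}

Consider the spectral sequence with $E_2^{q,j}=\pi^q\bH^jZ(E_\bullet)$ converging to
$\bH^{q+j}Z(E)$. It vanishes for $q<m$, because $E_q=0$ there. For $j<s$, additivity
gives $E_2^{m,j}=L^j$ and $E_2^{q,j}=0$ for $q\neq m$. On these rows the composite
\eqref{assembly} induces an isomorphism with the spectral sequence of
$Z(\Fp)\wedge S^m$. These rows contain everything of total degree $<m+s$, and no
nonzero differential enters or leaves their nonzero terms. So \eqref{assembly} is a
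cohomology isomorphism in degrees $<m+s$.

In these degrees $\Sigma^mL$ is therefore a retract, over $\cA$, of $L\otimes\bH^*E$. Since
$m\geq s$, the latter module agrees there with $\Sigma^m(L\otimes\cA)$. Now $L\otimes\cA$ is
a free $\cA$--module. So $L^{<s}$ is projective among $\cA$--modules concentrated in
degrees $0,\dots,s-1$. As $\cA$ is connected, Nakayama's lemma shows that $L$ is free
below degree $s$. This proves (i).

We turn to (ii). The module $L$ is locally finite, and it is unstable because
$s\leq2c$. Put $M=L\otimes\rF(1)^{\geq s}$. By (T1),
$$\rT_VM=L\otimes\bigl(V\oplus\rF(1)^{\geq s}\bigr),$$
with $V$ in degree $0$. Thus $\bT M=L$ and $\bT^2M=0$, and the condition is necessary
by (i). Also $t_sM(V)=L\otimes V$, with structure maps induced by the linear maps
alone.

Conversely, suppose $L=(\bigoplus_i\Sigma^{c_i}\cA)^{<s}$ with $c\leq c_i<s$. Consider the
presheaf
$$N(V)=\prod_iK(V^*,c_i),$$
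on which $\cO(U,V)$ acts through $\Hom(U,V)$. Below degree $2c$, its reduced cohomology
contains no decomposable classes and no instability relation applies. So
$(\bH^*N(V))^{<s}\cong L\otimes V$ naturally in $V$. Theorem~\ref{main} gives a space $X$
with $t_s\bH^*X\cong t_sM$, and Proposition~\ref{loc} concludes.
\end{proof}

\appendix

\section{Products of reduced injectives and Lannes' functor}

Lannes' functor does not commute with infinite products. We show that, on reduced
injectives, finite functors cannot detect this failure.

\begin{lemma}\label{repr}
Let $F$ be a finite functor and let $j\geq0$. There is a finitely generated unstable
module $B$ such that, naturally in the reduced injective $M$,
$$\Hom_{\cF}(F,\rT^jM)\cong\Hom_{\cU}(B,M),\qquad\Ext^i_{\cF}(F,\rT^jM)=0\quad(i>0).$$
\end{lemma}

\begin{proof}
Let $I_V=f\rH^*V$. This is the functor $U\mapsto\Fp^{\Hom(U,V)}$. It is injective, since
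$\Hom_{\cF}(G,I_V)=G(V)^*$ for all $G$. By (T1), $\rT^j\rH^*V=I_V\otimes\rH^jV$ is
injective. The vanishing of $\Ext^i$ now follows from (T3) and (T5).

Next we claim that $f$ induces a bijection
\begin{equation}\label{ff}
\Hom_{\cU}(B,M)\cong\Hom_{\cF}(fB,fM)
\end{equation}
whenever $B$ is finitely generated and $M$ is a reduced injective. For $M=\rH^*V$, both
sides are $(fB(V))^*$. Both sides commute with direct sums in $M$, because $B$ is
finitely generated and $fB$ is finite. The claim follows from (T3).

The module $\rT_U\rH^*V$ is a finite sum of copies of $\rH^*V$. So $\rT_UM$ is a reduced
injective if $M$ is one. Moreover $f\rT_UM=(fM)(U\oplus-)$. By \eqref{ff},
$$(\rT_UM)^j=\Hom_{\cU}(\rF(j),\rT_UM)\cong\Hom_{\cF}\bigl(f\rF(j),(fM)(U\oplus-)\bigr).$$
Hence a map $F\to\rT^jM$ is the same as a map
$$F(U)\otimes f\rF(j)(W)\longrightarrow fM(U\oplus W)$$
natural in $U$ and $W$. Direct sum is adjoint to the diagonal, so such maps
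correspond to maps $F\otimes f\rF(j)\to fM$.

The functor $F\otimes f\rF(j)$ is finite. By (T4) it is $fB$ for some finitely generated
$B$. One more application of \eqref{ff} gives the result.
\end{proof}

\begin{proposition}\label{products}
Let $(M_\alpha)$ be a family of reduced injective unstable modules. For every finite
functor $F$ and every $j\geq0$, the canonical map
$$\rT^j\Bigl(\prod_\alpha M_\alpha\Bigr)\longrightarrow\prod_\alpha\rT^jM_\alpha$$
induces an isomorphism on $\Ext^*_{\cF}(F,-)$.
\end{proposition}

\begin{proof}
A product of reduced injectives is reduced and injective, so Lemma~\ref{repr}
applies to $\prod_\alpha M_\alpha$. Products in $\cF$ are exact, so $\Ext^*_{\cF}(F,-)$
commutes with them. The higher $\Ext$ groups therefore vanish on both sides. On
$\Hom$, the map is the bijection
$\Hom_{\cU}(B,\prod_\alpha M_\alpha)\to\prod_\alpha\Hom_{\cU}(B,M_\alpha)$.
\end{proof}

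\begin{thebibliography}{NGPS}

\bibitem[BRS]{BRS} G.~Biedermann, G.~Raptis, M.~Stelzer, \emph{The realization space of
an unstable coalgebra}, arXiv:1409.0410.

\bibitem[BZ]{BZ} C.~Broto, S.~Zarati, \emph{Nil-localization of unstable algebras over the
Steenrod algebra}, Math. Z. 199 (1988) 525--537.

\bibitem[Ca]{Ca} G.~Carlsson, \emph{A counterexample to a conjecture of Steenrod}, Invent.
Math. 64 (1981) 171--174.

\bibitem[DG]{DG} F.-X.~Dehon, G.~Gaudens, \emph{Espaces profinis et probl\`emes de
r\'ealisabilit\'e}, Algebr. Geom. Topol. 3 (2003) 399--433.

\bibitem[DK]{DK} W.~G.~Dwyer, D.~M.~Kan, \emph{Singular functors and realization functors},
Indag. Math. 46 (1984) 147--153.

\bibitem[El]{El} A.~D.~Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc.
277 (1983) 275--284.

\bibitem[FLS]{FLS} V.~Franjou, J.~Lannes, L.~Schwartz, \emph{Autour de la cohomologie de
Mac\,Lane des corps finis}, Invent. Math. 115 (1994) 513--538.

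\bibitem[Ga]{Ga} G.~Gaudens, \emph{Bocksteins and the nilpotent filtration on the cohomology
of spaces}, Geom. Topol. Monogr. 11 (2007) 59--79.

\bibitem[GS]{GS} G.~Gaudens, L.~Schwartz, \emph{Applications depuis $K(\Z/p,2)$ et une
conjecture de N.~Kuhn}, Ann. Inst. Fourier 63 (2013) 763--772.

\bibitem[HLS1]{HLS1} H.-W.~Henn, J.~Lannes, L.~Schwartz, \emph{The categories of unstable
modules and unstable algebras over the Steenrod algebra modulo nilpotent objects},
Amer. J. Math. 115 (1993) 1053--1106.

\bibitem[HLS2]{HLS2} H.-W.~Henn, J.~Lannes, L.~Schwartz, \emph{Localizations of unstable
$A$--modules and equivariant mod $p$ cohomology}, Math. Ann. 301 (1995) 23--68.

\bibitem[Ku]{Ku1} N.~J.~Kuhn, \emph{On topologically realizing modules over the Steenrod
algebra}, Ann. of Math. 141 (1995) 321--347.

\bibitem[La]{La} J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le
classifiant d'un $p$--groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992)
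135--244.

\bibitem[LS]{LS} J.~Lannes, L.~Schwartz, \emph{Sur la structure des $A$--modules instables
injectifs}, Topology 28 (1989) 153--169.

\bibitem[Mo]{Mo} F.~Morel, \emph{Ensembles profinis simpliciaux et interpr\'etation
g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France 124 (1996) 347--373.

\bibitem[NGPS]{NGPS} Nguyen The Cuong, G.~Gaudens, G.~Powell, L.~Schwartz, \emph{On
non-realization results and conjectures of N.~Kuhn}, arXiv:1402.2617.

\bibitem[Po]{Po} G.~Powell, \emph{Essential extensions, the nilpotent filtration and the
Arone--Goodwillie tower}, arXiv:1505.02432.

\bibitem[Sc1]{Sc1} L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and
Sullivan's fixed point set conjecture}, University of Chicago Press (1994).

\bibitem[Sc2]{Sc2} L.~Schwartz, \emph{\`A propos de la conjecture de non-r\'ealisation due \`a
N.~Kuhn}, Invent. Math. 134 (1998) 211--227.

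\bibitem[Sc3]{Sc3} L.~Schwartz, \emph{La filtration de Krull de la cat\'egorie $\cU$ et la
cohomologie des espaces}, Algebr. Geom. Topol. 1 (2001) 519--548.

\end{thebibliography}

\end{document}
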